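\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Generalized Canonical Form of the Fokker Theory and Its Domain of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized canonical form of the Fokker theory of $N$ charges is constructed without perturbation theory. A necessary and sufficient condition is found for the momenta to determine the velocities. An exact Hamiltonian is defined at any coupling. It reproduces the action and the equations of motion under a weaker, Lorentz-invariant condition, which is sharp for planar motion. For two charges this condition also makes the Morse index of the action finite. It holds on every circular orbit, at any speed and mass ratio, and fails for a generic large system of charges at rest at fixed density.
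\end{abstract}

\maketitle

\section{INTRODUCTION}

In a theory with one time parameter and a Lagrangian $\mathcal{L}(q,\dot q)$, the canonical form is obtained from the relations
\begin{equation}
p=\frac{\partial\mathcal L}{\partial\dot q},\qquad H=p\dot q-\mathcal L .
\end{equation}
The first of them has to be solved for the velocities. For a relativistic charge in a given field this is always possible, since $\mathcal L$ is strictly convex in $\dot q$ and its slope becomes infinite at the speed of light.

The Fokker theory of directly interacting charges \cite{F,WF} has no such Lagrangian, because each charge carries its own time. Gorobey, Lukyanenko and Lukyanenko \cite{GLL} proposed to apply the Legendre transformation to the whole action, with variational derivatives as momenta. They assumed that the resulting integral equations determine the velocities, and found the Hamiltonian of two charges to first order in $e_1e_2$. A proper-time version, in which the Hamiltonian is a formal series in $e_1e_2$, was later used to set up a functional integral \cite{GLG1,GLG2}. These works leave open whether the equations are solvable and whether the series converges.

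Other Hamiltonian descriptions use a single evolution parameter. They rest on expansions or on a formal nonlocal phase space \cite{JJLM,HL}, or treat collinear \cite{HD} or almost circular \cite{Du} motion. The second variation of the action was studied by De Luca \cite{DL}. With his boundary conditions he found it positive on the circular orbits of Sch\"onberg and Schild \cite{S} when the radius is large, and suggested that small orbits become saddle points.

In the present work the assumption of Ref.~\cite{GLL} is decided for any number of charges, and the approximate Hamiltonian is replaced by an exact one (Theorems 1 and 2). The domain of validity is then described by an invariant criterion (Theorem 3), which is verified on all circular orbits (Theorem 4) and related to the second variation (Theorem 5). Three tools are borrowed: the Legendre--Fenchel transformation, applied to nonconvex one-time Lagrangians in Ref.~\cite{CH}; the auxiliary einbein variable \cite{BDH}; and the light-cone ``sewing chains'' of Ref.~\cite{DL}.

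\section{MULTI-TIME THEORY OF $N$ CHARGES}

We use Gaussian units with $c=1$ and the signature $(+,-,-,-)$. The world lines are $x_a=(t_a,q_a(t_a))$, where $q_a\in C^3(\mathbb R;\mathbb R^3)$ and $\sup|\dot q_a|<1$. No two of them meet. They need not solve the equations of motion. The line $a$ is varied in the interval $J_a=[0,T_a]$ and is prescribed outside it. With $R=x_a-x_b$ and masses $m_a>0$, the action is
\begin{equation}
I[q]=-\sum_a m_a\int_{J_a}\sqrt{1-\dot q_a^2}\,dt_a
-\sum_{a<b}e_ae_b\iint{}'\,\delta(R^2)\,(1-\dot q_a\cdot\dot q_b)\,dt_a\,dt_b .
\label{act}
\end{equation}
The prime means that pairs with both times outside their intervals are omitted. A variation $\xi$ is a set of smooth functions $\xi_a$ supported inside $J_a$. The omitted pairs do not feel it, so stationarity of $I$ gives the full Fokker equations on the intervals $J_a$.

An event on the line $a$ is null-separated from exactly two events on the line $b$, one earlier and one later. We call such a pair of events a \emph{link}. Let $s_a$ be the proper time, $u_a=\gamma_a(1,\dot q_a)$ the four-velocity, and $\rho_a=|R\cdot u_a|$, $\rho_b=|R\cdot u_b|$ the invariant lengths of a link. Differentiation of $R^2$ gives
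\begin{equation}
\frac{ds_b}{ds_a}=\frac{\rho_a}{\rho_b},\qquad
\int\delta(R^2)\,f\,ds_b=\sum_\pm\frac{f}{2\rho_b},
\label{link}
\end{equation}
where the sum runs over the two links. In particular, both maps $t_a\mapsto t_b$ are increasing diffeomorphisms.

Let $X$ be the disjoint union of the intervals $J_a$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(X,dt)$. The function $m$ equals $m_a$ on $J_a$, and $M$ is multiplication by $m$. Following Ref.~\cite{GLL}, we replace the explicit factors $\dot q_a$ on $J_a$ by independent variables $v_a$. The action becomes
\begin{equation}
I[q,v]=\Phi(v)+\langle A,v\rangle-U,\qquad
\Phi(v)=-\int_X m\sqrt{1-v^2}\,dt+\tfrac12\langle v,Kv\rangle ,
\label{split}
\end{equation}
where
\begin{equation}
(Kv)_a=\sum_{b\ne a}e_ae_b\int_{J_b}\delta(R^2)\,v_b\,dt_b,\qquad
A_a=\sum_{b\ne a}e_ae_b\int_{\mathbb R\setminus J_b}\delta(R^2)\,\dot q_b\,dt_b ,
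\end{equation}
and $U=\sum_{a<b}e_ae_b\iint'\delta(R^2)\,dt_a\,dt_b$. The quantities $K$, $A$, $U$ depend only on $q$, and $A$ is bounded. By Eq.~(\ref{link}), $K$ is a finite sum of changes of variable with bounded weights. Thus it has two properties:
\begin{itemize}
\item[(a)] it acts on each Cartesian component as the same symmetric operator, bounded in $L^2$ and in $L^\infty$;
\item[(b)] $(Kv)_a$ does not depend on $v_a$.
\end{itemize}

We call a measurable velocity \emph{admissible} if $\operatorname{ess\,sup}|v|<1$. Put $\gamma(v)=(1-v^2)^{-1/2}$. The generalized momentum $p=\delta I/\delta v$ is then bounded and is given by
\begin{equation}
P\equiv p-A=\Lambda(v),\qquad \Lambda(v)\equiv\bigl(M\gamma(v)+K\bigr)v .
\label{mom}
\end{equation}
All momenta below are bounded measurable functions. An operator is called \emph{strictly positive} if it is bounded below by a positive constant.

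In Ref.~\cite{GLL} the exterior parts of the lines are dropped, so that $A=0$ and $U$ contains only interior pairs. Every statement of the next section, except part (ii) of Theorem 2, uses only Eq.~(\ref{split}) and the properties (a), (b). These statements therefore cover that convention too, as well as theories in which $\delta$ is replaced by a bounded function.

\section{EXACT GENERALIZED CANONICAL FORM}

Let us first decide when Eq.~(\ref{mom}) defines the velocities.

\begin{theorem}
If $M+K\ge0$, Eq.~(\ref{mom}) has exactly one admissible solution for every $p$. Otherwise there is a $p$ for which it has a continuum of admissible solutions.
\end{theorem}

\pf Let $M+K\ge0$. We write
\[
\Phi(v)=\tfrac12\langle v,(M+K)v\rangle+\int_X m\left(-\sqrt{1-v^2}-\tfrac12v^2\right)dt .
\]
The last bracket is $-1$ plus a series in $v^2$ with positive coefficients, so it is strictly convex. Hence $\Phi(v)-\langle P,v\rangle$ is continuous and strictly convex on the weakly compact convex set $\{|v|\le1\}$ of $L^2$. It has exactly one minimizer. Fix all its components except $v_a$. By (b), what remains to be minimized is the integral of $-m_a\sqrt{1-v_a^2}-(P-Kv)_a\cdot v_a$, and this is done pointwise:
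\begin{equation}
v=V(P-Kv),\qquad V(x)\equiv\frac{x}{\sqrt{m^2+x^2}} .
\label{fix}
\end{equation}
The argument of $V$ is bounded, so $v$ is admissible, and Eq.~(\ref{fix}) is equivalent to Eq.~(\ref{mom}). Conversely, an admissible solution is a stationary point of a convex functional, and so it is the minimizer.

Now suppose that $M+K$ is not nonnegative. We shall construct a bounded function $\Gamma$, with $\inf\Gamma>1$, for which $M\Gamma+K$ has a bounded null vector. Since $K$ need not be compact, we use Ekeland's principle \cite{E}. It states that if $G$ is continuous and bounded below on a complete metric space, then for every point $y_0$ and every $\beta>0$ there is a point $y$ such that
\begin{equation}
G(y)\le G(y_0),\qquad G(y')\ge G(y)-\beta\,d(y,y')\quad\text{for all }y'.
\label{ek}
\end{equation}
We apply it to measurable scalar functions with $|y|\le1$, taking for $d(y,y')$ the measure of the set $\{y\ne y'\}$. This space is complete, because a sequence with summable successive distances is eventually constant at almost every point.

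Choose $\eta>0$, $\varepsilon>0$ and $y_0$ so that the functional
\[
G(y)=\tfrac12\langle y,((1+4\eta)M+K)y\rangle+\varepsilon\operatorname{meas}\{y\ne0\}
\]
is negative at $y_0$. This is possible since bounded functions are dense in $L^2$. The functional is bounded and Lipschitz in the metric $d$. Let $y$ satisfy Eq.~(\ref{ek}). Then $G(y)<0$, so the set $S=\{y\ne0\}$ has positive measure.

Let $y'$ be obtained by multiplying $y$ by a constant $\sigma\in[0,1)$ on an arbitrary measurable subset of $S\cap J_a$. By (b), the change in $\langle y,Ky\rangle$ is linear in $y'-y$. Therefore Eq.~(\ref{ek}) gives, almost everywhere on $S$,
\begin{equation}
\tfrac12(\sigma^2-1)(1+4\eta)\,my^2+(\sigma-1)\,yKy-\varepsilon\,\mathbf 1_{\sigma=0}\ge-\beta .
\end{equation}
Take $\sigma=0$ and $\beta\le\varepsilon/2$. Then $-yKy\ge\varepsilon/2$. Hence $|y|\ge y_*\equiv\varepsilon/(2k)$ on $S$, where $k$ is the norm of $K$ in $L^\infty$. Next take $\sigma=1-h$ with $0<h<1$. This gives
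\[
-\frac{Ky}{y}\ge(1+4\eta)\left(1-\frac h2\right)m-\frac{\beta}{h\,y_*^2}\qquad\text{on }S.
\]
The number $y_*$ does not depend on $\beta$. Choosing first $h$ and then $\beta$ small, we obtain $-Ky/y\ge(1+2\eta)m$ on $S$.

For a large constant $\Gamma_0$, the equation
\[
y_1=-(m\Gamma_0)^{-1}\,\mathbf 1_{X\setminus S}\,K(y+y_1)
\]
is solved by a Neumann series in $L^\infty$, and $\|y_1\|_\infty=O(1/\Gamma_0)$. Put $Y=y+y_1$. Define $\Gamma=-KY/(mY)$ on $S$ and $\Gamma=\Gamma_0$ elsewhere. Since $|Y|=|y|\ge y_*$ on $S$, the function $\Gamma$ is bounded, and $\Gamma\ge1+\eta$ if $\Gamma_0$ is large enough. By construction $(M\Gamma+K)Y=0$ and $Y\ne0$.

Finally, multiply $Y$ by a small constant so that $Y^2\le1-\Gamma^{-2}$, and set
\[
v^\psi=(Y\cos\psi,\;Y\sin\psi,\;Z),\qquad Z=\sqrt{1-\Gamma^{-2}-Y^2},\qquad 0\le\psi<2\pi .
\]
These velocities are admissible and distinct, and $\gamma(v^\psi)=\Gamma$. They all have the same image $\Lambda(v^\psi)=(0,0,(M\Gamma+K)Z)$. \epf

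We now define the Hamiltonian and the canonical action at arbitrary coupling by
\begin{equation}
H[q,p]=U+\sup_{|w|\le1}\bigl\{\langle P,w\rangle-\Phi(w)\bigr\},\qquad
I_c[q,p]=\langle p,\dot q\rangle-H[q,p].
\label{H}
\end{equation}
The functional $H$ is finite and convex in $p$. If $M+K\ge0$, the supremum is attained at the solution of Eq.~(\ref{mom}), and $H$ is the generalized Hamiltonian of Ref.~\cite{GLL}. The definition (\ref{H}) works in a larger domain, which is governed by the operator
\begin{equation}
L=M\gamma(\dot q)+K\;\ge\;M+K .
\end{equation}
Let $p[q]=A+\Lambda(\dot q)$ be the momentum of the given world lines.

\begin{theorem}
(i) One always has $I_c[q,p]\le I[q]$, and equality is possible only at $p=p[q]$. It holds there if $L\ge0$. If $L\ge\alpha>0$, then
\begin{equation}
0\le I[q]-I_c[q,p]\le\frac{1}{2\alpha}\,\|p-p[q]\|^2 .
\label{gap}
\end{equation}
(ii) Suppose that for each variation $\xi$ the bound $L\ge\alpha>0$ holds on $q+\varepsilon\xi$ for all small $\varepsilon$. Then $(q,p)$ is a stationary point of $I_c$ if and only if $p=p[q]$ and $q$ satisfies the Fokker equations.

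(iii) If $L+M\gamma^3(n\cdot\dot q)^2$ fails to be nonnegative for some constant unit vector $n$, then $\sup_pI_c[q,p]<I[q]$. In particular, for planar motion $\sup_pI_c[q,p]=I[q]$ if and only if $L\ge0$.
\end{theorem}

\pf For a function $\Gamma>0$, bounded together with $1/\Gamma$, expansion of the square verifies the identity
\begin{equation}
\Phi(w)=\tfrac12\langle w,(M\Gamma+K)w\rangle-\tfrac12\int_X m\left(\Gamma+\Gamma^{-1}\right)dt
+\tfrac12\int_X m\Gamma\left(\sqrt{1-w^2}-\Gamma^{-1}\right)^2dt .
\label{id}
\end{equation}
Take $\Gamma=\gamma(\dot q)$. The excess $\mathcal E(w)=\Phi(w)-\Phi(\dot q)-\langle\Lambda(\dot q),w-\dot q\rangle$ then becomes
\begin{equation}
\mathcal E(w)=\tfrac12\langle w-\dot q,L(w-\dot q)\rangle
+\tfrac12\int_X m\gamma\left(\sqrt{1-w^2}-\sqrt{1-\dot q^2}\right)^2dt .
\label{exc}
\end{equation}
On the other hand, Eqs.~(\ref{split}) and (\ref{H}) give
\begin{equation}
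I[q]-I_c[q,p]=\sup_{|w|\le1}\bigl\{\langle p-p[q],w-\dot q\rangle-\mathcal E(w)\bigr\}.
\label{sup}
\end{equation}

(i) The choice $w=\dot q$ shows that the supremum is nonnegative. If it vanishes, $w=\dot q$ is a maximizer, and differentiation in bounded directions gives $p=p[q]$. The other claims follow from $\mathcal E(w)\ge\frac12\langle w-\dot q,L(w-\dot q)\rangle$.

(ii) The functional $I_c$ is concave in $p$. Stationarity in $p$ therefore implies that $p$ is a maximizer, so $p=p[q]$ by (i). Conversely, Eq.~(\ref{gap}) shows that $I_c$ is stationary in $p$ at $p[q]$. Now
\[
p[q]_a=m_a\gamma_a\dot q_a+\sum_{b\ne a}\sum_\pm\frac{e_ae_b\,\gamma_b\dot q_b}{2\rho_b},
\]
where all links are included, whether or not they end in $X$. This expression depends smoothly on the variation, so $p[q+\varepsilon\xi]-p[q]=O(\varepsilon)$ uniformly on $X$. Applying Eq.~(\ref{gap}) to $q+\varepsilon\xi$, we find
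\[
I_c[q+\varepsilon\xi,\,p[q]]=I[q+\varepsilon\xi]+O(\varepsilon^2).
\]
Thus the two actions have the same first variation in $q$.

(iii) Let $w_\pm=\dot q\pm\varepsilon yn$ with a bounded scalar function $y$. By Eq.~(\ref{exc}),
\[
\mathcal E(w_\pm)=\tfrac12\varepsilon^2\langle y,(L+M\gamma^3(n\cdot\dot q)^2)y\rangle+O(\varepsilon^3),
\]
which is negative for suitable $y$ and $\varepsilon$. The supremum in Eq.~(\ref{sup}) is at least the mean of the values at $w_+$ and $w_-$. This mean is $-\frac12[\mathcal E(w_+)+\mathcal E(w_-)]$, a positive number independent of $p$. For planar motion take $n$ normal to the plane. \epf

The identity (\ref{id}) also gives $H$ in closed form. Omitting its last term can only increase the supremum in Eq.~(\ref{H}), and the remaining problem is quadratic. Nothing is lost if $P=\Lambda(v)$ and $\Gamma=\gamma(v)$, provided that $M\Gamma+K$ is strictly positive. Therefore
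\begin{equation}
H[q,p]=U+\min_\Gamma\left\{\tfrac12\langle P,(M\Gamma+K)^{-1}P\rangle
+\tfrac12\int_X m\left(\Gamma+\Gamma^{-1}\right)dt\right\},
\label{closed}
\end{equation}
where $\Gamma$ runs over the functions allowed in Eq.~(\ref{id}) for which $M\Gamma+K$ is strictly positive. This formula holds for all $p$ if $M+K$ is strictly positive, and at $p=p[q]$ if $L$ is.

Let us compare it with perturbation theory. Suppose that $\kappa=\|M^{-1/2}KM^{-1/2}\|<1$, and put
\[
v^{(0)}=0,\qquad v^{(j)}=V(P-Kv^{(j-1)}),\qquad H_j=U+\langle P,v^{(j)}\rangle-\Phi(v^{(j)}).
\]
Since $V$ has Lipschitz constant $1/m$, this iteration contracts the norm $\|v\|_M=\|M^{1/2}v\|$ by the factor $\kappa$. Its limit is the solution $v$ of Eq.~(\ref{mom}). By convexity of $\Phi$,
\[
0\le H-H_j\le\langle\Lambda(v^{(j)})-P,\,v^{(j)}-v\rangle
=\langle K(v^{(j)}-v^{(j-1)}),\,v^{(j)}-v\rangle\le\kappa^{2j}\|v^{(1)}\|_M\|v\|_M .
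\]
Hence, uniformly in the momenta,
\begin{equation}
0\le H-H_j\le\kappa^{2j}\sum_am_aT_a .
\label{err}
\end{equation}
For two charges with the exterior parts dropped,
\[
H_1=\sum_a\int_{J_a}\sqrt{m_a^2+p_a^2}\,dt_a+e_1e_2\iint\delta(R^2)\,\bigl(1-V(p_1)\cdot V(p_2)\bigr)\,dt_1dt_2 .
\]
Up to the normalization of the coupling, this is the Hamiltonian (19) of Ref.~\cite{GLL}. It is thus the first member of a sequence that converges geometrically to $H$.

\section{DOMAIN OF THE CANONICAL FORM IN THE FOKKER THEORY}

For a scalar function $y$ put $\phi_a=\gamma_ay_a$ and $f_a=\sqrt{m_a}\,\phi_a$. By Eq.~(\ref{link}),
\begin{align}
\langle y,Ly\rangle&=\sum_am_a\int\phi_a^2\,ds_a+2\sum_{a<b}e_ae_b\iint\delta(R^2)\,\phi_a\phi_b\,ds_ads_b\notag\\
&=\sum_a\int f_a^2\,ds_a+\sum_{a<b}\sum_\pm\int\chi\,f_af_b\,\sqrt{ds_ads_b},
\qquad \chi\equiv\frac{e_ae_b}{\sqrt{m_am_b\,\rho_a\rho_b}} .
\label{inv}
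\end{align}
The integrals extend over the varied segments. This expression is Lorentz invariant, so the positivity of $L$ is a property of the segments and not of the frame. Let $C_{ab}$ be the maximum of $|\chi|$ over the links between $J_a$ and $J_b$. We set $C_{ab}=0$ if there are none, and $C_{aa}=0$. Let $\lambda$ be the largest eigenvalue of the symmetric matrix $C$.

\begin{theorem}
(i) $L\ge(1-\lambda)M\gamma$. If $\lambda<1$, the hypothesis of Theorem 2(ii) holds.

(ii) Let the speeds be constant, and let the links of each pair have the form $t_b=t_a\pm\Delta_{ab}$, with constant $\Delta_{ab}$ and $\chi$. Suppose that the numbers $\Delta_{ab}$, $a<b$, are rationally independent. If $\lambda>1$, then $L$ is not nonnegative when all $T_a=T$ and $T$ is large.
\end{theorem}

\pf (i) Let $\nu_a^2=\int f_a^2\,ds_a$. By the Cauchy--Schwarz inequality, the last sum in Eq.~(\ref{inv}) is at most $\sum_{a\ne b}C_{ab}\nu_a\nu_b\le\lambda\sum_a\nu_a^2$ in modulus. Since $\sum_a\nu_a^2=\langle y,M\gamma y\rangle$, the bound follows. The intervals are compact, so links of $q+\varepsilon\xi$ with both ends in $X$ accumulate, as $\varepsilon\to0$, only at such links of $q$. Hence the upper limit of each $C_{ab}$ does not exceed its value at $q$. As $\lambda$ is continuous and monotone in the entries, it stays below a number less than one.

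(ii) Let $z$ be a unit eigenvector of $C$ for $\lambda$, and take $f_a=z_a\sqrt{\gamma_a}\cos\omega t_a$ with $\omega>0$. As $T\to\infty$,
\[
\langle y,Ly\rangle=\frac T2\Bigl[1+\sum_{a\ne b}\operatorname{sgn}(e_ae_b)\,C_{ab}\,z_az_b\cos\omega\Delta_{ab}\Bigr]+O(1).
\]
By Kronecker's theorem, the phases $\omega\Delta_{ab}$ fill the torus densely as $\omega$ varies. We can therefore make every $\cos\omega\Delta_{ab}$ as close as we wish to $-\operatorname{sgn}(e_ae_b)$. The bracket is then close to $1-\lambda<0$. \epf

Consider first charges at rest, for which $L=M+K$ and $\rho_a=\rho_b=\Delta_{ab}=r_{ab}$. The distances $r_{ab}$ are rationally independent for almost every configuration. Indeed, a nontrivial linear combination of them is analytic on the connected set of noncolliding configurations. It does not vanish identically, because each term has its own singular set. Theorems 1--3 now give a complete answer. \emph{For almost every configuration at rest, the momenta determine the velocities on all time intervals if and only if the largest eigenvalue of}
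\begin{equation}
C_{ab}=\frac{|e_ae_b|}{\sqrt{m_am_b}\;r_{ab}}\qquad(a\ne b)
\end{equation}
\emph{does not exceed one.} The same inequality decides whether $\sup_pI_c=I$ on all intervals. For two charges it reads $r\ge|e_1e_2|/\sqrt{m_1m_2}$.

Take $N$ charges $\pm e$ of mass $m$, with all distances between $d$ and $\ell$. Then
\begin{equation}
\frac{(N-1)\,e^2}{m\ell}\le\lambda\le\text{const}\cdot\frac{N^{2/3}e^2}{md},
\end{equation}
with a universal constant. The lower bound follows from a constant trial vector. The upper bound estimates the row sums, since the $j$th neighbor of a charge is at a distance of at least $\text{const}\cdot d\,j^{1/3}$. At fixed density $\ell\sim N^{1/3}d$, and the two bounds are of the same order. However weak the pair coupling is, the canonical form of a generic configuration is thus lost when $\ell$ exceeds a constant times $(md^3/e^2)^{1/2}$. This length is the plasma skin depth, which also appears as a screening length in the Darwin Hamiltonian \cite{EN}.

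For two charges an exact criterion is available for any motion. Start from an event of $X$ whose earlier partner lies outside $X$, and follow the later links until they leave $X$. This produces a finite chain, because the time step is bounded below. Every event of $X$ lies on exactly one chain. Label the chains by the proper time $\sigma$ of their first event, and put $F_j=f\sqrt{ds_j/d\sigma}$ at the $j$th event. Equation (\ref{inv}) becomes
\begin{equation}
\langle y,Ly\rangle=\int d\sigma\Bigl(\sum_jF_j^2+\sum_j\chi_jF_jF_{j+1}\Bigr).
\label{chain}
\end{equation}
Thus $L\ge0$ if and only if almost all these finite tridiagonal forms are nonnegative. A single form is positive definite exactly when all its pivots, $d_1=1$ and $d_{j+1}=1-\chi_j^2/(4d_j)$, are positive.

Moreover, for two charges the substitution $y_2\to-y_2$ changes $K$ into $-K$. Consequently $\kappa<1$ precisely when $M+K$ is strictly positive, and Eq.~(\ref{err}) covers this whole range. For the same reason, the Neumann series for the inverse of $(M\gamma)^{-1/2}L(M\gamma)^{-1/2}$ converges in norm precisely when $L$ is strictly positive. With the parameters $s_a/m_a$, this is the series of Ref.~\cite{GLG1}.

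Let us now turn to exact solutions. On a circular orbit \cite{S}, two charges with $e_1e_2<0$ rotate with angular velocity $\Omega$ on opposite sides of a common center, with speeds $v_1,v_2\in(0,1)$. Their links are $t_2=t_1\pm\theta/\Omega$, where $\theta$ is the unique positive root of
\begin{equation}
\theta^2=v_1^2+v_2^2+2v_1v_2\cos\theta .
\label{theta}
\end{equation}
Comparison of the two sides at $0$ and $\pi/2$ shows that $0<\theta<\pi/2$.

\begin{theorem}
On every circular orbit
\begin{equation}
\lambda<\frac{\theta+v_1v_2\sin\theta}{\theta+\sin\theta}<1 .
\label{circ}
\end{equation}
Hence the canonical form is exact there, on intervals of any length. For equal masses, $|\chi|\to1$ as $v_1=v_2\to1$.
\end{theorem}

\pf Put $D=\theta+v_1v_2\sin\theta$. On both families of links $\rho_a=\gamma_aD/\Omega$, and the action per unit time is
\[
\bar I=-\frac{m_1}{\gamma_1}-\frac{m_2}{\gamma_2}+|e_1e_2|\,\Omega\,\frac{1+v_1v_2\cos\theta}{D}.
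\]
The radial forces are constant, so the radial equations are $\partial\bar I/\partial v_a=0$ at fixed $\Omega$. Equation (\ref{theta}) gives $\partial\theta/\partial v_1=(v_1+v_2\cos\theta)/D$ and
\[
(1+v_1v_2\cos\theta)^2+Dv_1v_2\sin\theta=\theta D+(\gamma_1\gamma_2)^{-2}.
\]
Using these relations, we recover Schild's equation
\begin{equation}
m_1\gamma_1v_1=\frac{|e_1e_2|\,\Omega\,B_1}{D^3},\qquad
B_1=D(v_1\theta+v_2\sin\theta)+\frac{v_1+v_2\cos\theta}{\gamma_1^2\gamma_2^2},
\label{schild}
\end{equation}
and the same equation with $1\leftrightarrow2$. Their product eliminates the masses and charges:
\[
\chi^2=\frac{e_1^2e_2^2\,\Omega^2}{m_1m_2\gamma_1\gamma_2D^2}=\frac{v_1v_2D^4}{B_1B_2}.
\]
Since $\cos\theta>0$, the last term of each $B_a$ is positive. The Cauchy--Schwarz inequality then yields
\[
B_1B_2>D^2(v_1\theta+v_2\sin\theta)(v_2\theta+v_1\sin\theta)\ge D^2v_1v_2(\theta+\sin\theta)^2 .
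\]
As $\lambda\le|\chi|$, this proves Eq.~(\ref{circ}). For equal masses any common speed is allowed, and Eq.~(\ref{schild}) fixes $\Omega$. When this speed tends to one, $D\to\theta+\sin\theta$ and $B_a\to D^2$, so that $|\chi|\to1$. \epf

These orbits show that the definition (\ref{H}) is really needed. Passing from $L$ to $M+K$ amounts to replacing $m_a$ by $m_a/\gamma_a$, which multiplies $\chi$ by $\sqrt{\gamma_1\gamma_2}$. On fast equal-mass orbits the new value exceeds one in modulus. By Theorems 3(ii) and 1, the solvability assumption of Ref.~\cite{GLL} then fails on long intervals, while the canonical action (\ref{H}) remains exact.

\section{SECOND VARIATION OF THE ACTION}

The separation of coordinates and velocities in Eq.~(\ref{split}) is a convention, and one may ask whether the operator $L$ has a meaning independent of it. For two charges it does. Let
\[
Q(\xi)=\frac{d^2}{d\varepsilon^2}I[q+\varepsilon\xi]\Big|_{\varepsilon=0}.
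\]
The Morse index is the supremum of the dimensions of subspaces on which $Q$ is negative definite.

Put $\Xi_a=(0,\xi_a)$, and let a prime now denote $d/ds_a$. For a four-vector $Y$ at the end $a$ of a link, define
\[
Y_\perp=Y-(u_a\cdot Y)u_a,\qquad |Y_\perp|^2=-Y_\perp\cdot Y_\perp,\qquad
\Pi_aY=Y-\frac{R\cdot Y}{R\cdot u_a}\,u_a .
\]
The expression
\begin{equation}
Q_0=\sum_am_a\int|\Xi'_{a\perp}|^2ds_a-2e_1e_2\iint\delta(R^2)\,(\Pi_1\Xi_1')\cdot(\Pi_2\Xi_2')\,ds_1ds_2
\label{Q0}
\end{equation}
is a bounded quadratic form in $\dot\xi\in L^2(X;\mathbb R^3)$.

\begin{theorem}
Let $N=2$. The Morse index is finite if $Q_0$ is strictly positive, and infinite if $Q_0$ takes a negative value. The first case occurs whenever $L$ is strictly positive. For planar motion the second occurs whenever $L$ is not nonnegative.
\end{theorem}

\pf The first variation, with $b$ denoting the other charge, is
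\[
\delta I=\sum_a\int\Xi_a^\nu\left(m_au'_{a\nu}-e_1e_2F_{\nu\mu}u_a^\mu\right)ds_a,\qquad
F_{\nu\mu}=\sum_\pm\frac1{2\rho_b}\frac{d}{ds_b}\,\frac{R_\nu u_{b\mu}-R_\mu u_{b\nu}}{R\cdot u_b},
\]
where the derivative is taken at fixed $x_a$. The accelerations enter $\delta I$ linearly, through the terms
\begin{equation}
\sum_a\int\Bigl[m_a\,\Xi_a\cdot u_a'+e_1e_2\sum_\pm\frac{\rho_a}{2\rho_b^2}\,(\Pi_a\Xi_a)\cdot(\Pi_bu_b')\Bigr]ds_a .
\label{acc}
\end{equation}
Let us vary once more. The displacement of a linked time is linear in the undifferentiated $\xi_a$ and $\xi_b$, and it multiplies derivatives of $q_b$ of order at most three. Second derivatives of $\xi$ therefore arise only from $\delta u'=\Xi''_\perp+\dots$ in Eq.~(\ref{acc}). Every other term is $\xi$ times $\xi$ or $\dot\xi$, taken at the same or at a linked event, with a bounded coefficient.

We have $\Pi_b\Xi''_{b\perp}=\Pi_b\Xi_b''$ and $(\rho_a/\rho_b)\Xi_b''=d\Xi_b'/ds_a$. One integration by parts in $s_a$ turns the second-derivative terms into $Q_0$, plus terms of the preceding kind. With the Poincar\'e inequality this gives
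\begin{equation}
|Q-Q_0|\le\text{const}\cdot\|\xi\|\,\|\dot\xi\| .
\end{equation}
In particular, $Q$ extends continuously to the Sobolev space $H_0^1(X;\mathbb R^3)$. Its embedding in $L^2$ is compact. Hence for each $\eta>0$ there is a subspace of finite codimension on which $|Q-Q_0|\le\eta\|\dot\xi\|^2$. If $Q_0$ is strictly positive, $Q$ is positive on such a subspace, and the index is finite.

If $Q_0$ takes a negative value, its operator has a nonzero spectral subspace for $(-\infty,-\alpha]$ with some $\alpha>0$. This operator couples only events of the same chain, so it commutes with multiplication by bounded functions of $\sigma$. A nonzero element of the spectral subspace can thus be cut into infinitely many nonzero elements of it with disjoint supports. The subspace is therefore infinite dimensional. The conditions $\int_{J_a}\dot\xi_a\,dt=0$ and the passage to the subspace with $\eta=\alpha/2$ remove finitely many dimensions. On what is left, $Q\le-\frac\alpha2\|\dot\xi\|^2$. Since smooth variations are dense in $H_0^1$, the index is infinite.

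It remains to compare $Q_0$ with $L$. The vectors $\Pi_aY$ are orthogonal to the null vector $R$. On such vectors the Minkowski product is negative semidefinite, and
\[
-(\Pi_aY)^2=|Y_\perp|^2-\frac{(R\cdot Y_\perp)^2}{\rho_a^2}\le|Y_\perp|^2 .
\]
Hence $|(\Pi_1\Xi_1')\cdot(\Pi_2\Xi_2')|\le|\Xi'_{1\perp}||\Xi'_{2\perp}|$. By Eq.~(\ref{inv}) we obtain $Q_0\ge\langle y,Ly\rangle$ for
\[
\phi_1=|\Xi'_{1\perp}|,\qquad \phi_2=\pm|\Xi'_{2\perp}|,
\]
with the sign chosen so that $e_1e_2\phi_1\phi_2\le0$. Here $|y_a|\ge|\dot\xi_a|$, so strict positivity of $L$ passes to $Q_0$. Finally, let the motion be planar and $\dot\xi=yn$, with $n$ normal to the plane. Then $\Pi_a\Xi_a'=\Xi'_{a\perp}=\Xi_a'$, and $Q_0=\langle y,Ly\rangle$. \epf

Theorems 4 and 5 show that every circular orbit has a finite Morse index on bounded intervals. If small orbits become saddle points, as suggested in Ref.~\cite{DL}, only finitely many negative directions can appear.

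\section{CONCLUSIONS}

The generalized Legendre transformation of the Fokker action is invertible exactly when $M+K\ge0$. The Hamiltonian (\ref{H}) extends the canonical form to the Lorentz-invariant domain where $L$ is positive, which contains all circular orbits. For planar motion of two charges, the canonical form is lost at the same threshold at which the Morse index becomes infinite. For many charges at rest, the threshold limits the size of a generic system to the order of the skin depth.

Two questions remain open. For nonplanar motion, the sufficient and the necessary conditions of Theorem 2 differ by the term $M\gamma^3(n\cdot\dot q)^2$. Also, all the results here are classical. At fixed $\Gamma$ the expression (\ref{closed}) is quadratic in the momenta and contains none of the square roots that obstruct the quantization in Ref.~\cite{GLL}, but we have not constructed the corresponding action operator.

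\end{document}
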